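\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title{Solving Minor-Free, Symmetric, Diagonally-Dominant Linear Systems in Time $O(n\log^{0.6}(n/\epsilon))$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\textit{We give a randomized solver for $Ax=y$, where $A$ is an $n$-by-$n$ symmetric, positive semi-definite, diagonally dominant matrix whose graph excludes a fixed minor. It reaches relative error $\epsilon$ in the energy norm in $O(n\log^{0.6}(n/\epsilon))$ expected arithmetic operations, whatever the signs and magnitudes of the entries. For planar graphs the exponent drops to $0.272$. After nearly-linear preprocessing, each further right-hand side costs only $n(\log\log(n/\epsilon))^{O(1)}$ operations. The main tool is a bound on how often the paths that account for large subdeterminants of a Schur complement can cross. It implies that all Schur complements of these matrices are built from blocks of low numerical rank.}
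\end{abstract}

\section{Introduction}

Resistor networks, discretized elliptic equations and network optimization all lead to linear systems whose matrices are symmetric, positive semi-definite and diagonally dominant (PSDDD). A direct method solves such a system exactly, at a cost superlinear in its size. An iterative method makes cheap passes over the matrix, but the number of passes grows in proportion to the number of digits wanted.

Building on Vaidya's combinatorial preconditioners, Spielman and Teng~\cite{ST03} solved PSDDD systems with $m$ non-zeros in time $m^{1.31}\log^{O(1)}(n\kappa_f/\epsilon)$, where $\kappa_f$ is the ratio of the extreme non-zero eigenvalues. The second part of their theorem concerns graphs with an excluded minor. For a fixed minor it gives time $n^{1+o(1)}\log^{O(1)}(n\kappa_f/\epsilon)$. They later reached nearly-linear time on all graphs~\cite{ST14}. A long line of work then led to the bound $m(\log\log n)^{O(1)}\log(1/\epsilon)$ of Jambulapati and Sidford~\cite{JS}. For planar Laplacians, Koutis and Miller~\cite{KM07} achieved $O(n\log(1/\epsilon))$. Nested dissection~\cite{LRT} solves planar systems exactly in time $O(n^{\omega/2})$, where $\omega$ is the exponent of matrix multiplication.

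The bound $O(n\log(1/\epsilon))$ looks like the natural end of this line. We show that for graphs with an excluded minor it is not. Writing $\ell=\log(n/\epsilon)$, Theorem~\ref{thm:main} gives the following expected times.
\begin{center}
\begin{tabular}{l|c|cc}
 & one system & \multicolumn{2}{c}{many right-hand sides}\\
 & & preprocessing & each solve\\ \hline
fixed excluded minor & $O(n\ell^{0.6})$ & $O(n\ell^{1.49})$ & $n(\log\ell)^{O(1)}$\\
planar & $O(n\ell^{0.272})$ & $O(n\ell^{0.38})$ & $n(\log\ell)^{O(1)}$
\end{tabular}
\end{center}
For example, a planar system is solved to inverse-polynomial accuracy in time $O(n\log^{0.272}n)$, in place of $O(n\log n)$. With classical matrix multiplication the exponents for one system are $4/5+o(1)$ and $1/2+o(1)$. If $\omega=2$, both can be made arbitrarily small.

The algorithm eliminates the interiors of small regions and then iterates on their boundaries. By itself this gains nothing, since the dense Schur complements of the regions can have as many entries as $A$. We prove that they can be compressed: a product accurate to $t$ bits costs about $t$ operations per boundary vertex in the planar case, and about $t^4$ for any excluded minor. Most products in the iteration need only a few bits.

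Low-rank structure of this kind is known for elliptic operators on geometric meshes; see Bebendorf and Hackbusch~\cite{BH}. We assume neither geometry nor ellipticity. Our starting point is the relation between subdeterminants and disjoint paths found by Curtis, Ingerman and Morrow~\cite{CIM} and by Fomin~\cite{Fomin}. The overall plan resembles the use of Monge matrices for planar shortest paths by Fakcharoenphol and Rao~\cite{FR}.

Our algorithm is randomized, and we count exact arithmetic operations, not bit operations. We do not improve the bound for arbitrary graphs. Section~\ref{sec:limits} shows that an exponent below $1$ for arbitrary graphs, or a better exponent for planar graphs, would speed up the solution of dense systems. We do not know whether the planar exponent can be attained for every excluded minor.

\subsection{Background and Notation}

A symmetric matrix $A$ is PSDDD if $A_{ii}\ge\sum_{j\ne i}|A_{ij}|$ for all $i$. Its graph $G$ has an edge for each non-zero off-diagonal pair. Such a matrix is a sum of \emph{terms} $a_ev_ev_e^T$ with weights $a_e>0$. Here $v_e=e_i\pm e_j$ for an edge, and $v_e=e_i$ for a diagonal excess.

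Let $\norm{x}_A^2=x^TAx$. We call $\tilde x$ an \emph{$\epsilon$-approximate solution} of $Ax=y$ if $\norm{\tilde x-x}_A\le\epsilon\norm{x}_A$. Replacing $\epsilon$ by $\epsilon/\sqrt{\kappa_f}$ gives the Euclidean guarantee of~\cite{ST03}. A randomized solver has \emph{error $\delta$} if $\mathbb{E}\norm{\tilde x-x}_A^2\le\delta^2\norm{x}_A^2$ for every right-hand side.

Suppose the vertices are divided into \emph{terminals} $U$ and non-terminals $F$, with $A_{FF}$ non-singular. The \emph{Schur complement} onto $U$ is
\[
S=A_{UU}-A_{UF}A_{FF}^{-1}A_{FU}.
\]
It is again PSDDD, and a Schur complement of $S$ is a Schur complement of $A$.

Throughout, $G$ has no $K_s$ minor, and constants may depend on $s$. By Mader's theorem, there is a constant $d$ such that every simple minor of $G$ has at most $d$ edges per vertex. From now on, $\omega\in(2,3]$ is any constant for which $k$-by-$k$ matrices can be multiplied in time $O(k^\omega)$. One may take $\omega=2.372$~\cite{ADV}. Inverses and Cholesky factors of positive definite matrices have the same cost.

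Arithmetic operations, comparisons, square roots, and reading or setting a binary exponent take unit time. The algorithm has a parameter $b\ge2$, and $\Ot$ hides powers of $\log(b\ell)$.

\subsection{Reductions}\label{sec:red}

We may assume that $A$ is positive definite. Indeed, the null space of a singular connected component is spanned by a $\pm1$ vector, which a graph search finds. If $y$ is in the range of $A$, we fix one coordinate of each such component at zero and delete its row and column. At the end we project away the null space. Neither step changes the error in the energy norm.

We also use Gremban's reduction, described in~\cite[Section~1.3]{ST03}. Together with one extra vertex to carry the diagonal excess, it turns a PSDDD system into a Laplacian system of proportional size, and preserves relative error in the energy norm. It does not preserve excluded minors, so we use it only in Lemma~\ref{lem:coarse}.

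\subsection{Direct Methods}

A \emph{region} is a set of edges. In a partition into regions, a vertex is a terminal if it lies in more than one region or was marked as a terminal in advance. We use four known facts.
\begin{itemize}
\item[(D1)] A $K_s$-minor-free graph on $v$ vertices has a balanced separator of size $O(\sqrt v)$~\cite{AST}, and one can be found in time $O(v)$~\cite{BKL}. To balance a subset of the vertices, attach pendant leaves to its members.
\item[(D2)] Given such a graph with $u$ marked vertices, Frederickson's procedure~\cite{Fre} partitions it in time $O(v\log v)$ into regions with $O(b^2)$ vertices and $O(b)$ terminals each. The terminal counts sum to $O(u+v/b)$.
\item[(D3)] Given such a graph with $u$ terminals, nested dissection~\cite{LRT} with block elimination eliminates the non-terminals in time $O((\sqrt v+u)^\omega)$. The factor has $O((v+u^2)\log v)$ non-zeros.
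\item[(D4)] A triangulated planar graph with $n>b^2$ vertices can be partitioned in linear time into $O(n/b^2)$ regions with $O(b^2)$ vertices and $O(b)$ terminals each. The terminals of each region lie on $O(1)$ of its facial walks~\cite{KMS}.
\end{itemize}

\begin{lemma}[Partial Elimination]\label{lem:elim}
Let $b^2<n$. In time $\Ot(nb^{\omega-2})$ one can eliminate all but $O(n/b)$ vertices, obtaining a factor with $\Ot(n)$ non-zeros and the Schur complement in the form $S=S_0+\sum_RS_R$, where
\begin{itemize}
\item[(a)] $S_0$ is PSDDD and has $O(n/b)$ non-zeros;
\item[(b)] each $S_R$ is the Schur complement, onto $u_R=O(b)$ terminals, of a PSDDD matrix whose graph is a subgraph of $G$, and $\sum_Ru_R=O(n/b)$;
\item[(c)] if $G$ is planar, the terminals of $S_R$ lie on $O(1)$ facial walks of a known plane graph containing that subgraph.
\end{itemize}
\end{lemma}

\begin{proof}
If $G$ is planar, triangulate it with edges of weight zero and apply (D4).

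Otherwise, let $U_0$ start as the set of the $O(n/b)$ vertices of degree above $b$. Put $z=\lceil\log n\rceil$. Using a spanning tree, cut each component of $G-U_0$ that has at least $z$ vertices into connected clusters of between $z$ and $(b+1)z$ vertices. Contracting the clusters gives a minor with at most $n/z$ vertices. Apply (D1) recursively to it until its components have at most $b^4$ vertices. This takes time $O(n)$ and deletes $O(n/(zb^2))$ clusters. Add their $O(n/b)$ vertices to $U_0$. Every component $C$ of $G-U_0$ now has $O(b^5\log n)$ vertices.

Let $N(C)\subseteq U_0$ be the neighborhood of $C$. Call $C$ \emph{tiny} if $|C|\le b$ and $|N(C)|<2d$. Eliminate the tiny components, and let $S_0$ be the sum of their Schur complements and of the terms inside $U_0$. Assign each pair of vertices that these eliminations join to one responsible component. A component receives fewer than $2d^2$ pairs. Keeping one pair per component gives a simple minor on $U_0$, so there are at most $2d^3|U_0|$ pairs. This proves (a).

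For every other $C$, apply (D2) to the edges touching $C$, with $N(C)$ marked. Suppose $h$ components have $|N(C)|\ge2d$. Contracting them shows that their neighborhoods have total size at most $d(|U_0|+h)$. This total is also at least $2dh$, so it is at most $2d|U_0|$. There are at most $n/b$ remaining components, and each has $|N(C)|<2d$. Hence $\sum_Ru_R=O(n/b)$.

In both cases, give each remaining term to a region that contains it, and apply (D3). A region with $v_R$ vertices costs $O(b^{\omega-2}(v_R+u_R^2))$, and $\sum_R(v_R+u_R^2)=O(n)$.
\end{proof}

\subsection{Iterative Methods}

We need a general solver only at constant accuracy.

\begin{theorem}[Jambulapati--Sidford {\cite[Theorem~1.6]{JS}}]\label{thm:js}
A Laplacian system with $m$ edges and polynomially bounded integer weights can be solved with any fixed error $\delta>0$ in expected time $m(\log\log m)^{O(1)}$.
\end{theorem}

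Jambulapati and Sidford point out that standard techniques remove the restriction on the weights. We include a proof because we cannot afford to lose a logarithm in each call.

\begin{lemma}\label{lem:coarse}
After $O(m\log m)$ preprocessing, systems in any positive definite PSDDD matrix with $m$ non-zeros can be solved with any fixed error in expected time $m(\log\log m)^{O(1)}$.
\end{lemma}

\begin{proof}
We may assume that the matrix is the Laplacian of a connected graph with $m\ge100$ edges. We work modulo constants, in the energy inner product. Let $\Lambda=m^{10}$. An edge has class $k$ if its weight lies in $(\Lambda^{-k-1},\Lambda^{-k}]$. A \emph{$k$-component} is a component of the edges of class less than $k$; choose a root in each. Let $\mathcal C_k$ be the space of vectors constant on $k$-components. Let $V_k\subseteq\mathcal C_k$ consist of those that vanish at the roots of the $(k+2)$-components. At most $2m$ of the $V_k$ are non-zero.

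Let $x\in\mathcal C_k$ be a unit vector orthogonal to $\mathcal C_{k+1}$. Every non-trivial threshold cut of $x$ contains an edge of class $k$. Otherwise its indicator would lie in $\mathcal C_{k+1}$ and have positive inner product with $x$. So the values of $x$ lie in an interval of length $m\Lambda^{(k+1)/2}$. The vector of $\mathcal C_{k+2}$ that agrees with $x$ at the roots therefore has energy at most $m^3/\Lambda$, and $x$ is within $m^{-3.5}$ of $V_k$. The spaces $\mathcal C_k\cap\mathcal C_{k+1}^\perp$ decompose the whole space orthogonally. Hence the orthogonal projections onto the $V_k$ sum to at least $\Id/2$.

A unit vector of $V_k$ has entries of size at most $m\Lambda^{(k+2)/2}$. Its energy on classes $k+3$ and beyond is thus at most $4m^3/\Lambda$. So unit vectors of $V_k$ and $V_j$ have inner product at most $2m^{-3.5}$ when $j\ge k+3$, and the projections sum to at most $4\,\Id$. It also follows that, up to a constant factor, the energy on $V_k$ is that of a graph $G_k$. This graph consists of classes $k$, $k+1$ and $k+2$, with the $k$-components contracted, the roots of the $(k+2)$-components identified, and the weights rounded to powers of two.

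Solving in every $G_k$ and adding the results is therefore a preconditioner of constant condition number. Scale each $G_k$ to have integer weights of size $m^{O(1)}$. Scale its right-hand side by the square root of the same factor, which preserves energies. Glued at their roots, the $G_k$ form one graph with at most $3m$ edges, to which Theorem~\ref{thm:js} applies. A constant number of damped Richardson steps, each using that theorem with a small constant error, gives the required error. The tree of components is built in time $O(m\log m)$, and moves vectors to and from the $G_k$ in time $O(m)$.
\end{proof}

\section{Crossing Theory}

Let $S$ be the Schur complement of a PSDDD matrix $A$ onto $U$. In this section the graph $G$ of $A$ is arbitrary.

\begin{definition}
A \emph{$(k,t)$-bundle} is a pair $(I,J)$ of disjoint sets of $k$ terminals such that $S_{uu}\le1$ for all $u\in I$ and $|\det S_{IJ}|\ge2^{-tk}$. Here $t\ge1$.
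\end{definition}

\begin{theorem}[Crossing Theorem]\label{thm:cross}
Each $(k,t)$-bundle $(I,J)$ can be assigned a random family of at least $k/2$ vertex-disjoint paths of $G$ from $I$ to $J$, with the following properties.
\begin{itemize}
\item[(a)] Apart from its last vertex, no path contains a terminal outside $I$.
\item[(b)] Let $\Gamma$ and $\Gamma'$ be drawn independently for two $(k,t)$-bundles, which may be equal. The expected number of intersecting pairs in $\Gamma\times\Gamma'$ is at most $2k(2t+4)$.
\end{itemize}
\end{theorem}

As an example, take a square grid with arbitrary weights and terminals on its boundary. Every left-to-right path meets every top-to-bottom path. So bundles can exist in both directions only if $k=O(t)$. The weights may let many independent signals travel in one direction, but then few can travel in the other.

For the proof, discard the components of $G[F]$ that have no terminal neighbor. Consider the walk that steps from $x$ to $y\ne x$ with probability $P_{xy}=|A_{xy}|/A_{xx}$, and dies with the remaining probability. Dying counts as leaving every set.

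Fix a bundle and put $D=F\cup I$. No row of $S_{IJ}$ is zero, so each component of $G[D]$ has a neighbor outside $D$. Thus the walk leaves $D$ almost surely. For $B\subseteq D$, write $\Delta(B)=\det(\Id-P_{BB})$.

A \emph{linkage} of $I'\subseteq I$ is a family $\Gamma$ of vertex-disjoint simple paths, one from each vertex of $I'$, that end in $J$ and otherwise lie in $D$. Define
\[
\pi(\Gamma)=\frac{\Delta(D\setminus\Gamma)}{\Delta(D)}\prod_{(x,y)\in\Gamma}P_{xy},
\qquad
\Phi(I')=\sum_{\Gamma\text{ a linkage of }I'}\pi(\Gamma).
\]
The formula for loop-erased walk~\cite[Chapter~9]{LL} says that a walk stopped on leaving $B$ has loop-erasure $\gamma$ with probability $\frac{\Delta(B\setminus\gamma)}{\Delta(B)}\prod_{(x,y)\in\gamma}P_{xy}$. Hence, if $\Gamma\cup\{\gamma\}$ is a linkage and $\gamma$ starts at $u$,
\begin{equation}\label{eq:lerw}
\pi(\Gamma\cup\{\gamma\})=\pi(\Gamma)\cdot\Pr[\text{the walk from $u$, stopped on leaving $D\setminus\Gamma$, erases to }\gamma].
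\end{equation}
In particular, $\Phi(I')\le\Phi(\emptyset)=1$. The next lemma is a form of Fomin's identity~\cite{Fomin}.

\begin{lemma}\label{lem:fomin}
$\Phi(I)\ge|\det S_{IJ}|$.
\end{lemma}

\begin{proof}
By Hadamard's inequality, $\det S_{II}\le1$. Therefore
\[
|\det S_{IJ}|\le\frac{|\det S_{IJ}|}{\det S_{II}}=\frac{|\det A_{I\cup F,\,J\cup F}|}{\det A_{DD}}.
\]
A bijection from $I\cup F$ to $J\cup F$ that contributes to the numerator consists of a linkage $\Gamma$ of $I$ and a permutation of $D\setminus\Gamma$. So the right side is at most
\[
\sum_\Gamma\frac{\det A_{D\setminus\Gamma,\,D\setminus\Gamma}}{\det A_{DD}}\prod_{(x,y)\in\Gamma}|A_{xy}|.
\]
Delete the vertices $x$ of $\Gamma\cap D$ one at a time. The ratio of determinants becomes a product of entries $(A_{BB}^{-1})_{xx}$. Comparing Neumann series term by term gives
\[
A_{xx}(A_{BB}^{-1})_{xx}\le((\Id-P_{BB})^{-1})_{xx}=\Delta(B\setminus\{x\})/\Delta(B).
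\]
Thus the summand for $\Gamma$ is at most $\pi(\Gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cross}]
Choose $I_0\subseteq I$ to maximize $4^{t|I_0|}\Phi(I_0)$. By Lemma~\ref{lem:fomin}, the maximum is at least $2^{tk}$. Since $\Phi\le1$, we have $|I_0|\ge k/2$. Maximality also gives
\begin{equation}\label{eq:marginal}
\Phi(I_0\setminus\{u\})\le4^t\,\Phi(I_0)\qquad\text{for all }u\in I_0.
\end{equation}
Draw a linkage $\Gamma$ of $I_0$ with probability $\pi(\Gamma)/\Phi(I_0)$. Property (a) holds by definition.

Let primes refer to the second bundle. At most $2k$ pairs intersect at the last vertex of one of their two paths. For any other intersecting pair $(\gamma,\gamma')$, choose a common vertex $z$. It lies in both of the sets
\[
B=D\setminus(\Gamma-\gamma),\qquad B'=D'\setminus(\Gamma'-\gamma').
\]
If, with probability at least $1/2$, a walk from $z$ leaves $B$ no later than it leaves $B'$, charge the pair to $\gamma$. Otherwise the symmetric statement holds, and we charge the pair to $\gamma'$.

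We bound the charge to the path $\gamma$ that starts at a given $u\in I_0$. Fix $\Gamma'$ and $\Gamma-\gamma$. This fixes $B$, and it fixes $B'$ for each $\gamma'\in\Gamma'$. Call a vertex $z\in\gamma'\cap B\cap B'$ \emph{risky} if it satisfies the condition for charging to $\gamma$.

Run an unconditioned walk from $u$ until it leaves $B$. Suppose it stands on a risky vertex of $\gamma'$. To reach a risky vertex on another path of $\Gamma'$, it must leave $B'$ while still inside $B$. This has probability at most $1/2$. By the strong Markov property, the walk visits risky vertices on $j$ or more paths with probability at most $2^{1-j}$. Its loop-erasure visits no more of them. So, by (\ref{eq:lerw}) and (\ref{eq:marginal}),
\[
\Pr[\gamma\text{ is charged at least $j$ times}]\le\frac{\Phi(I_0\setminus\{u\})}{\Phi(I_0)}\,2^{1-j}\le2^{2t+1-j}.
\]
The expected charge is therefore at most $2t+3$. There are at most $2k$ paths, and (b) follows.
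\end{proof}

\section{Low-Rank Separators}

We return to graphs with no $K_s$ minor. The following theorem places no restriction on the position of the terminals or on the number of eliminated vertices.

\begin{theorem}[Low-Rank Separator]\label{thm:sep}
Let $W$ be a set of $w\ge2$ terminals with $S_{uu}\le1$ for all $u\in W$, and let $K,t\ge1$. There are a partition $W=X\cup Y$ with $|X|,|Y|\ge w/3$ and a set $Z$ with $|Z|\le w/K$ such that $S_{X\setminus Z,\,Y\setminus Z}$ is entrywise within $2^{-t}$ of a matrix of rank $O(K^2t\log^4w)$.
\end{theorem}

If the theorem failed, the paths of many bundles would form an expander drawn in $G$ with few crossings. We make this precise with two lemmas. The first is the entropy argument of Khandekar, Khot, Orecchia and Vishnoi~\cite{KKOV}. A \emph{fractional matching} is a symmetric non-negative matrix $M$ with row sums at most $1$. We write $M(X,Y)$ for the sum of its entries in $X\times Y$.

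\begin{lemma}[Cut-Matching]\label{lem:game}
Let $M_1,\dots,M_r$ be fractional matchings on $w$ vertices, and let $\mu>0$. Suppose that for each $j$ some cut $(X,Y)$ has $M_j(X,Y)\ge\mu$ and $\sum_{i<j}M_i(X,Y)\le\mu/4$. Then $r\le2w\ln w/\mu$.
\end{lemma}

\begin{proof}
Give each vertex $u$ a distribution $p_u$, initially concentrated at $u$. In step $j$, replace every $p_u$ by $p_u+\frac12\sum_vM_j(u,v)(p_v-p_u)$. The total entropy stays between $0$ and $w\ln w$.

Let $\tau_{uv}$ be the total variation distance between $p_u$ and $p_v$ before step $j$. By Pinsker's inequality, the entropy of $(p_u+p_v)/2$ exceeds the mean of the two entropies by at least $\tau_{uv}^2/2$. By concavity, step $j$ therefore gains at least $\sum_{u\in X,v\in Y}M_j(u,v)\tau_{uv}^2$.

Let $f_u$ be the mass of $p_u$ on the side of the cut opposite to $u$. All steps are doubly stochastic, so $\sum_uf_u\le\sum_{i<j}M_i(X,Y)\le\mu/4$. Across the cut, $\tau_{uv}^2\ge2\tau_{uv}-1\ge1-2f_u-2f_v$. The gain is thus at least $\mu/2$.
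\end{proof}

The second lemma follows the method of Kolman and Matou\v{s}ek~\cite{KM04} and of Biswal, Lee and Rao~\cite{BLR}.

\begin{lemma}[Bisection]\label{lem:bisect}
Let $H$ be a multigraph on $w$ vertices of $G$, where $w$ exceeds a constant depending on $s$. Suppose each edge $e$ has a capacity $c_e$ and is drawn as a path of $G$ between its endpoints. Let $\chi$ be the sum of $c_ec_f$ over all ordered pairs whose paths intersect, including $e=f$. Then $H$ has a cut of capacity $O(\sqrt\chi\log w)$ with at least $w/3$ vertices on each side.
\end{lemma}

\begin{proof}
Suppose all such cuts have capacity above $\mu>0$. Repeatedly remove a set of at most half of the remaining vertices whose capacity to the rest is at most $\mu/w$ per vertex. Fewer than $w/3$ vertices can be removed, as otherwise we would obtain a balanced cut of capacity at most $\mu$. What remains has edge expansion at least $\mu/w$.

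By the theorem of Leighton and Rao~\cite{LR}, we can route a unit of flow between all pairs of remaining vertices with load $O(c_ew^2\log w/\mu)$ on each edge $e$. So a random flow path between two uniformly random vertices uses $e$ with probability $O(c_e\log w/\mu)$.

Subdivide each edge of $K_s$ twice. Map the vertices of the result independently and uniformly to the remaining vertices, and map its edges to random flow paths, drawn in $G$. Some edge has both ends mapped to one vertex with probability $O(1/w)$. Two edges without a common endpoint are mapped independently, so their flow paths meet in $G$ with probability $O(\chi\log^2w/\mu^2)$. If $\mu$ is a large multiple of $\sqrt\chi\log w$, then with positive probability none of these events occurs.

In that case, for each original vertex of $K_s$, take the union of the images of the edges incident to it. These $s$ sets are connected and disjoint. The images of the middle edges are disjoint from each other, and each joins two of the sets while avoiding the rest. This gives a $K_s$ minor of $G$, a contradiction.
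\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
We may assume that $w$ is large. Let $\rho$ be a sufficiently large multiple of $K^2t\log^4w$. Put $h=\lceil w/(2K\rho)\rceil$ and $\mu=h\rho/2\ge w/(4K)$. We build a multigraph $H$ on $W$ in rounds, starting with no edges.

In each round, choose a cut $(X,Y)$ with $|X|,|Y|\ge w/3$ and capacity at most $\mu/4$. Greedily pick vertex-disjoint $(\rho,t)$-bundles with $I\subseteq X$ and $J\subseteq Y$, until there are $h$ of them or no further one exists. Suppose we find $h$. For each of them and each path of $G$, add an edge to $H$ whose capacity is the probability that the path belongs to the bundle's random family. The new edges form a fractional matching with capacity at least $\mu$ across the cut.

By Lemma~\ref{lem:game}, the completed rounds contain at most $4w\ln w/\rho$ bundles in all. By Theorem~\ref{thm:cross}, at every stage
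\[
\chi\le(4w\ln w/\rho)^2\cdot2\rho(2t+4)=O(w^2t\log^2w/\rho).
\]
By the choice of $\rho$, Lemma~\ref{lem:bisect} always supplies the cut needed for the next round. So some round finds fewer than $h$ bundles.

Let $Z$ be the set of their vertices, so that $|Z|\le2\rho(h-1)\le w/K$. Run Gaussian elimination on $S_{X\setminus Z,\,Y\setminus Z}$, pivoting on any entry of size at least $2^{-t}$. Any $\rho$ pivots would form a further bundle. So fewer than $\rho$ pivots leave a remainder whose entries are all smaller than $2^{-t}$.
\end{proof}

\section{The Compression}

We now turn these structural results into algorithms. Say that we are in the \emph{planar case} if the terminals lie on $O(1)$ facial walks of a given plane graph containing $G$. Put $\alpha=1$ in the planar case and $\alpha=4$ otherwise.

\begin{theorem}\label{thm:compress}
Let $S$ be an explicitly given Schur complement, onto $u\le b$ terminals, of a PSDDD matrix with no $K_s$ minor. For any $t\ge1$, one can construct in expected time $\Ot(u^\omega)$ an operator $\hat S$ such that
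\begin{itemize}
\item[(1)] $|x^T(\hat S-S)x'|\le2^{-t}\norm{x}_S\norm{x'}_S$ for all $x$ and $x'$, and
\item[(2)] $\hat S$ can be applied to a vector in time $\Ot(ut^\alpha)$.
\end{itemize}
\end{theorem}

We first approximate entries, and convert this to the bound (1) in Section~\ref{sec:scales}. We may assume $t\ge\log_2b$. Put $\eta=2^{-t}$, and let $K$ be a large constant multiple of $\log b$.

\begin{definition}
Let $W$ be a set of $w$ terminals with $S_{ii}\le1$ for all $i\in W$. A \emph{split of rank $g$} is a partition $W=X\cup Y\cup Z$, together with a factored matrix of rank at most $g$ that is entrywise within $\eta$ of $S_{XY}$. We require $|Z|=O(w/K)$ and $|X|,|Y|\le(1-c)w$, where $c>0$ is a constant.
\end{definition}

\subsection{Splitting Planar Graphs}

\begin{lemma}\label{lem:planar}
In the planar case, if $w\ge K^2$, a split of rank $\Ot(t)$ can be found in time $\Ot(w^\omega)$.
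\end{lemma}

\begin{proof}
Fix one occurrence of each terminal on a facial walk. Divide $W$ into $q=O(K^2)$ \emph{arcs} of consecutive terminals, each of size $O(w/K^2)$. Inside the face, join the terminals of each arc to a new vertex. The graph remains planar.

For each pair of arcs, scan the rows of the block of $S$ between them. Keep a row if its distance from the span of the rows already kept is at least $\eta$. The scan takes time $O(w^\omega)$ on the Gram matrix of the rows: scan the first half recursively, eliminate the kept rows in one block step, and scan the second half recursively. Projecting onto the kept rows approximates the block within $\eta$.

Let $\rho$ be a large multiple of $q^4t$. Call the pair \emph{heavy} if at least $\rho$ rows are kept. The first $\rho$ of them span volume at least $\eta^\rho$. By the Cauchy--Binet formula, some $\rho$-by-$\rho$ subdeterminant then has size at least $(\eta/\sqrt w)^\rho$. So each heavy pair contains a $(\rho,2t)$-bundle.

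For each heavy pair, draw a family from Theorem~\ref{thm:cross} and pick one of its paths uniformly. Two picked paths intersect with probability $O(t/\rho)$, so with positive probability all are disjoint. Each path meets only its own two arcs. The graph of heavy pairs is therefore a minor of a planar graph.

By the planar separator theorem, removing $O(\sqrt q)$ arcs divides the others into two groups, each with at most $2w/3$ terminals, with no heavy pair between them. Take the groups as $X$ and $Y$, and the removed arcs as $Z$. The approximation of $S_{XY}$ has rank at most $q^2\rho$.
\end{proof}

\subsection{Splitting Minor-Free Graphs}

Theorem~\ref{thm:sep} shows that a split of rank $\Ot(t)$ always exists. We do not know how to sample the paths used in its proof efficiently. We therefore read fractional matchings from the matrix itself, at the price of a larger rank.

For disjoint $I,Y'\subseteq W$, let $B=S_{IY'}$. Let $L$ be the Cholesky factor of $BB^T+\eta^2\Id$, and define $Q(I,Y')=L^{-1}B$. This is the left block of the Gram--Schmidt orthonormalization of the rows of $[B,\ \eta\,\Id]$. So its rows and columns have norm at most $1$. The next lemma says that its squared entries put little weight across any low-rank separator.

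\begin{lemma}\label{lem:leak}
Let $W=X^*\cup Y^*$ be a partition, and suppose $S_{X^*\setminus Z^*,\,Y^*\setminus Z^*}$ is entrywise within $\eta/w^2$ of a matrix of rank at most $\rho$, where $\rho\ge1$. Let $Q=Q(I,Y')$. Then the sum of $Q_{ij}^2$ over all $i$ and $j$ on opposite sides of the partition is
\[
O(t)\cdot\Big(\rho+|I\cap Z^*|+\sum_{i\in I,\ j\in Y'\cap Z^*}Q_{ij}^2\Big).
\]
\end{lemma}

\begin{proof}
Replacing the block and its transpose by the low-rank matrix and its transpose changes $B$ by at most $\eta/w$ in norm. This multiplies $[B,\ \eta\,\Id]$ on the right by a matrix within $1/w$ of the identity. The projection onto the span of any initial set of rows moves by $O(1/w)$, and hence so does the projection onto each Gram--Schmidt vector. Both sums in the statement therefore change by $O(1)$. So we may assume that the block has rank at most $\rho$, and that $\norm B\le2w$.

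Regard the rows $a_i$ of $[B,\ \eta\,\Id]$ as vectors indexed by $Y'\cup I$. Let $V\subseteq\mathbb R^{Y'}$ be spanned by
\begin{itemize}
\item the coordinate vectors of $Y'\cap Z^*$,
\item the rows of the low-rank block and of its transpose, restricted to $Y'$, and
\item for each $i\in I\cap Z^*$, the part of $a_i$ on the side opposite to $i$.
\end{itemize}
Each generator is supported on one side. Modulo $V$, each $a_i$ is supported on the side of $i$.

Let $r_i$ be the distance from $a_i$ to the span of the earlier rows, and let $q_i$ be the unit residual. Define $r_i'$ and $q_i'$ in the same way, with $V$ added to the span. Then $q_i'$ is supported on the side of $i$, and $\langle q_i,q_i'\rangle=r_i'/r_i$. So the squared norm of $q_i$ on the opposite side is at most
\[
1-(r_i'/r_i)^2\le\ln\big(r_i^2/r_i'^2\big).
\]
Let $\Pi$ be the orthogonal projection onto $V$. Summing over $i$ gives the bound
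\[
\ln\frac{\det(BB^T+\eta^2\Id)}{\det(B(\Id-\Pi)B^T+\eta^2\Id)}=-\ln\det(\Id-Q\Pi Q^T).
\]
The eigenvalues of $Q\Pi Q^T$ lie in $[0,\,1-\eta^2/(5w^2)]$, and on this interval $-\ln(1-x)=O(t)\,x$. Finally, the trace of $Q\Pi Q^T$ is at most $2\rho+|I\cap Z^*|$ plus the squared entries of $Q$ in the columns of $Z^*$.
\end{proof}

We use the randomized algorithm of Arora, Hazan and Kale~\cite{AHK}. Given a weighted graph on $w$ vertices that has a $1/3$-balanced cut of capacity $\nu$, it runs in time $w^2\log^{O(1)}w$. With high probability it finds a cut of capacity $O(\nu\sqrt{\log w})$ with at least $cw$ vertices on each side.

Put $g=\lceil t^4K^{26}\rceil$ and $\mu=w/K^2$.

\medskip
\noindent\textbf{Algorithm:} \texttt{split}$(W)$
\begin{enumerate}
\item Set $H=0$.
\item Run the balanced-cut algorithm on $H$ until it returns a cut $(X,Y)$ with $H(X,Y)\le\mu/8$. Set $X'=X$, $Y'=Y$ and $M=0$.
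\item While the entries of $M$ sum to less than $\mu$:
\begin{enumerate}
\item Draw $\lceil2K\ln w\rceil$ random $g$-subsets $I$ of $X'$, and compute $Q=Q(I,Y')$ for each.
\item If one has $\norm Q_F^2\ge g/K$, add each $Q_{ij}^2$ to $M_{ij}$ for that one. Delete its $I$ from $X'$. Delete from $Y'$ every column whose sum in $M$ is at least $1$.
\item Otherwise, compute $Q=Q(I,Y')$ for a fresh random $(g-1)$-subset $I$ of $X'$. Let $X''$ index the rows $a$ of $S_{X'Y'}$ with $\norm{a-aQ^TQ}\le\eta$. If $|X'\setminus X''|\le8w/K$, return the sides $X''$ and $Y'$ and the factors $S_{X''Y'}Q^T$ and $Q$.
\end{enumerate}
\item Add $(M+M^T)/2$ to $H$ and go to step 2.
\end{enumerate}

\begin{lemma}\label{lem:general}
If $w\ge gK^2$, then \texttt{split} returns a split of rank $g=\Ot(t^4)$ in expected time $\Ot(w^\omega)$.
\end{lemma}

\begin{proof}
One pass through steps 2--4 executes 3(b) at most $w/(gK)+1$ times. It deletes at most $w/K+g$ rows and $\mu+g$ columns. So any output is a valid split, with $Z$ the set of all other terminals. The row sums of $M$ are at most $1$ and its column sums are at most $2$. Thus step 4 adds a fractional matching with weight at least $\mu/2$ across $(X,Y)$. By Lemma~\ref{lem:game}, there are $O(K^3)$ passes.

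We check that step 2 can always succeed. Apply Theorem~\ref{thm:sep} with $tK^7$ in place of $K$ and with accuracy $\eta/w^2$. This gives $X^*$, $Y^*$ and $Z^*$ with $|Z^*|\le w/(tK^7)$ and rank $\rho=O(t^3K^{18})$. By Lemma~\ref{lem:leak}, each pass increases $H(X^*,Y^*)$ by
\[
O(t)\,(\rho w/g+|Z^*|)=O(w/K^7).
\]
Hence $H(X^*,Y^*)=O(w/K^4)$ throughout. With high probability the balanced-cut algorithm finds capacity $O(w/K^3)\le\mu/8$.

It remains to bound the executions of 3(c). We use the symmetry argument behind uniform row sampling~\cite{CLM}. We have $\norm Q_F^2=\sum_aa(B^TB+\eta^2\Id)^{-1}a^T$, summed over the rows $a$ of $B$. Call each summand the \emph{score} of its row. Let $p=\mathbb E\norm Q_F^2/g$ for a random $g$-subset of the current $X'$.

If $p\ge2/K$, each draw in 3(a) succeeds with probability at least $1/K$. So 3(c) is reached with probability at most $w^{-2}$.

Suppose $p<2/K$. For the matrix $B$ of step 3(c) and a row $a$, put $\tau=a(B^TB+\eta^2\Id)^{-1}a^T$. Then
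\[
\norm{a-aQ^TQ}^2=\eta^4\,a(B^TB+\eta^2\Id)^{-2}a^T\le\eta^2\tau.
\]
A rejected row therefore has $\tau>1$. It is not a row of $B$, and if appended to $B$ it would have score $\tau/(1+\tau)>1/2$. By symmetry, a random appended row has expected score $p$. So at most $4w/K$ rows are rejected in expectation, and 3(c) returns with probability at least $1/2$.

Step 3(c) is thus executed $\Ot(1)$ times in expectation, at cost $O(w^\omega)$ each. Step 3(a) is executed $\Ot(w/g)$ times, at cost $\Ot(wg^{\omega-1})$ each.
\end{proof}

\subsection{Constructing the Operator}

\begin{lemma}\label{lem:entry}
Let $W$ be a set of $w\le b$ terminals with $S_{ii}\le1$ for all $i\in W$. In expected time $\Ot(w^\omega)$ one can construct an operator that is entrywise within $O(b^2\eta)$ of $S_{WW}$ and can be applied in time $\Ot(wt^\alpha)$.
\end{lemma}

\begin{proof}
If $w$ is below the threshold of Lemma~\ref{lem:planar} or~\ref{lem:general}, whichever applies, store the matrix. Otherwise find a split. Padding blocks with zeros, we have
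\[
S_{WW}=S_{X\cup Z,\,X\cup Z}+S_{Y\cup Z,\,Y\cup Z}-S_{ZZ}+S_{XY}+S_{YX}.
\]
Use the low-rank factors for the last two terms, and recurse on the first three.

The recursion has depth $O(\log b)$. The total size of the sets grows by a factor $1+O(1/K)$ per level, so it is $O(w)$ at every level. This gives both time bounds. There are $O(b\log b)$ splits, and each adds at most $\eta$ to the error of an entry.
\end{proof}

\subsection{Handling the Weights}\label{sec:scales}

Small errors in the entries need not be small relative to the energy when the weights vary widely. We deal with this through a change of basis, built in the manner of Kruskal's algorithm.

\begin{lemma}\label{lem:basis}
In time $\Ot(u^2)$ one can reorder the terminals and find numbers $d_1\ge\dots\ge d_p>0$ and a unit upper triangular matrix $T$ with the following properties. Both $T$ and $T^{-1}$ have entries in $\{0,\pm1\}$, and $T^{-1}$ has at most two non-zeros per row. With $D=\mathrm{diag}(d_1,\dots,d_p)$,
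\[
T^TST=\begin{pmatrix}D^{1/2}ND^{1/2}&0\\0&0\end{pmatrix},
\]
where $N\succeq b^{-3}\Id$ and $|N_{ij}|\le4b^2\sqrt{d_j/d_i}$ for $i\le j$.
\end{lemma}

\begin{proof}
Process the at most $b^2$ terms $a_ev_ev_e^T$ of $S$ in order of decreasing weight. Maintain a vector $\xi_i$ for each \emph{live} terminal $i$, initially $\xi_i=e_i$. These vectors have disjoint supports and entries in $\{0,\pm1\}$. They form a basis of the common null space of the processed terms.

If $v_e$ is orthogonal to all live vectors, do nothing. If it is non-orthogonal only to $\xi_i$, retire $i$. If it is non-orthogonal to $\xi_i$ and $\xi_j$, retire $i$ and replace $\xi_j$ by the combination $\xi_j+\sigma_i\xi_i$, with $\sigma_i=\pm1$, that is orthogonal to $v_e$. In this last case, call $j$ the parent of $i$. When $i$ retires, set $d_i=a_e$.

Number the terminals in order of retirement, with the survivors last. Let $T$ have columns $\xi_i$. The vectors of the survivors lie in the null space of $S$. Every term not orthogonal to a retired $\xi_i$ has weight at most $d_i$. So $|\xi_i^TS\xi_j|\le4b^2\min(d_i,d_j)$, which is the bound on $N_{ij}$.

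If $x=Tz$, then $z_i=x_i-\sigma_ix_j$ when $i$ has parent $j$, and $z_i=x_i$ otherwise. In the first case, $z_i$ telescopes along a path from $i$ to $j$ of terms of weight at least $d_i$. If $i$ retired without a parent, such terms join $i$ either to a diagonal term or to a cycle with inconsistent signs, and again $z_i$ telescopes. In all cases $|z_i|\le\sum_{e:\,a_e\ge d_i}|v_e^Tx|$. By the Cauchy--Schwarz inequality, $d_iz_i^2\le b^2x^TSx$. Summing over $i$ gives $N\succeq b^{-3}\Id$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compress}]
By Lemma~\ref{lem:basis}, it suffices to approximate $N$ within $2^{-t}b^{-3}$ in norm. Let $\Lambda=2^{c_1t}$ for a large constant $c_1$, and let $C_k=\{i:\Lambda^{-k-1}<d_i\le\Lambda^{-k}\}$. Entries of $N$ between classes that differ by two or more have size at most $4b^2\Lambda^{-1/2}$, and we drop them. It remains to approximate, for each non-empty $C_k$, the block of $N$ on $C_k\cup C_{k+1}$.

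Let $E=\bigcup_{j\le k-2}C_j$ and $W=C_{k-1}\cup C_k\cup C_{k+1}$. Let $S'$ be the Schur complement obtained from $S$ by eliminating $E$. It exists because $N$ is positive definite. Since $T$ is triangular,
\[
D_{WW}^{-1/2}\,T_{WW}^T\,S'_{WW}\,T_{WW}\,D_{WW}^{-1/2}=N_{WW}-N_{WE}N_{EE}^{-1}N_{EW}.
\]
On $C_k\cup C_{k+1}$, the entries of the last term are at most $b^{O(1)}/\Lambda$. The identity also shows that the diagonal of $S'_{WW}$ is at most $\lambda=b^{O(1)}\Lambda^{-k+1}$.

Now $S'/\lambda$ is a Schur complement of a matrix with the same graph as before, onto a subset of the terminals. So Lemma~\ref{lem:entry}, with a constant multiple of $t$ in place of $t$, approximates $S'_{WW}$ entrywise within $\lambda\Lambda^{-4}$. Through the identity, this gives the required block of $N$ within $b^{O(1)}/\Lambda$. The total error in $N$ is $b^{O(1)}\Lambda^{-1/2}$, which is small enough when $c_1$ is large.

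The sets $W$ have total size at most $3u$. Each $T_{WW}$ and its transpose can be applied in time $O(|W|)$ by substitution. This gives (2). Finally, compute once the Cholesky factor $L$ of the leading $p$-by-$p$ block of $S$. Then $S'_{WW}=L_{WW}L_{WW}^T$ for every $k$, so the construction takes expected time $\Ot(u^\omega)$.
\end{proof}

\section{The Recursive Algorithm}

The solver performs the elimination of Lemma~\ref{lem:elim}, solves the system in $S$ by iterative refinement, and substitutes back. The refinement doubles the precision at each level of a recursion. A product at $t$ bits is then needed only about $\ell/t$ times.

\begin{theorem}[Recursive]\label{thm:main}
Fix $s$. Let $A$ be an $n$-by-$n$ PSDDD matrix whose graph has no $K_s$ minor. Let $0<\epsilon<1/2$ and $\ell=\log(n/\epsilon)$. Put $\alpha=1$ if the graph is planar and $\alpha=4$ otherwise. For any $b\ge2$, one can preprocess $A$ in expected time
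\[
\Ot\big(nb^{\omega-2}+n\ell/b\big).
\]
Then, for any $y$ in the range of $A$, one can compute in expected time
\[
\Ot\big(n+n\ell\,b^{-1/\alpha}\big)
\]
a vector that, with probability at least $1-1/n$, is an $\epsilon$-approximate solution of $Ax=y$.

In particular, one system can be solved in expected time $\Ot(n\ell^\gamma)$, where
\[
\gamma=\frac{\omega-2}{\omega-2+1/\alpha}.
\]
For $\omega=2.372$ this is $O(n\ell^{0.6})$, and $O(n\ell^{0.272})$ for planar graphs. Alternatively, after $\Ot(n\ell^{\alpha(\omega-2)})$ preprocessing, each solve takes expected time $n(\log\ell)^{O(1)}$.
\end{theorem}

\begin{proof}
By Section~\ref{sec:red}, we may assume that $A$ is positive definite. If $b^2\ge n$, then (D3) solves the system exactly within the stated bounds. Otherwise apply Lemma~\ref{lem:elim}. Forward and back substitution cost $\Ot(n)$. After back substitution, the error in the $A$-norm equals the error on the terminals in the $S$-norm. Also $\norm{x_U}_S\le\norm x_A$. By Markov's inequality, it therefore suffices to solve in $S$ with error $\epsilon/n$.

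Put $\delta_j=2^{-2^j}/2$. We construct solvers $\mathtt{solve}_j$ for $S$ with error $\delta_j$.

For $j=0$, replace each $S_R$ by a $(1\pm1/20)$ spectral approximation with $\Ot(u_R)$ terms. Sampling terms by their leverage scores~\cite{SS} produces one with probability at least $1/2$. The scores can be computed, and the result checked, in time $\Ot(u_R^\omega)$, so we repeat until we succeed. Adding $S_0$ gives a $(1\pm1/20)$ approximation of $S$ with $\Ot(n/b)$ non-zeros. Let $\mathtt{solve}_0$ be the solver of Lemma~\ref{lem:coarse} for this matrix, with a small constant error. It has error at most $\delta_0=1/4$ for $S$. It needs $\Ot(n\ell/b)$ preprocessing and $\Ot(n/b)$ time per call.

For $j\ge1$, apply Theorem~\ref{thm:compress} to every $S_R$ with $t=2^j+4$. If $t^\alpha\ge b$, use $S_R$ itself. Let $\hat S_j$ be the sum of these operators and $S_0$. By the Cauchy--Schwarz inequality,
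\[
\norm{S^{-1}(\hat S_j-S)x}_S\le(\delta_j/8)\norm x_S\qquad\text{for all }x.
\]
Applying $\hat S_j$ takes time $\Ot((n/b)\min(2^{j\alpha},b))$. Only $O(\log b)$ values of $j$ need compression, so all these operators are built in expected time $\Ot(\sum_Ru_R^\omega)=\Ot(nb^{\omega-2})$.

\medskip
\noindent\textbf{Algorithm:} $\mathtt{solve}_j(y)$
\begin{enumerate}
\item Set $x_1=\mathtt{solve}_{j-1}(y)$.
\item Set $r=y-\hat S_jx_1$ and $x_2=\mathtt{solve}_{j-1}(r)$.
\item Return $x_1+x_2$.
\end{enumerate}

Let $x=S^{-1}y$, normalized so that $\norm x_S=1$. We measure random vectors by their root-mean-square $S$-norm, and write $\delta=\delta_{j-1}$. The vector $f=S^{-1}(\hat S_j-S)x_1$ has size at most $(1+\delta)\delta_j/8$, and $S^{-1}r=x-x_1-f$. Therefore $x-x_1-x_2=(S^{-1}r-x_2)+f$ has size at most
\[
\delta^2+(1+\delta)^2\delta_j/8\le\delta_j,
\]
because $\delta^2=\delta_j/2$.

We run $\mathtt{solve}_J$ with $2^J=\Theta(\ell)$. It calls $\mathtt{solve}_0$ a total of $2^J$ times, and applies $\hat S_j$ a total of $2^{J-j}$ times. Its expected time is
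\[
\Ot\Big(\frac{n\ell}{b}\sum_{j=0}^J\min\big(2^{j(\alpha-1)},\,b\,2^{-j}\big)\Big)=\Ot\big(n\ell\,b^{-1/\alpha}\big).
\]
The remaining claims follow by taking $b=\Theta(\ell^{1/(\omega-2+1/\alpha)})$ and $b=\Theta(\ell^\alpha)$.
\end{proof}

\section{Limits on the Exponent}\label{sec:limits}

Let $C$ be a dense $k$-by-$k$ matrix with entries in $[-1,1]$, and let $\delta\le k^{-2}$. Consider solving $x=y+\delta Cx$ to within $\delta^\tau\norm y$. Iteration takes time $O(\tau k^2)$ and elimination takes time $O(k^\omega)$. At $\tau=k^{\omega-2}$ the two costs meet, and we know of no method that is polynomially faster.

\begin{proposition}
If planar PSDDD systems can be solved in time $O(n\log^\gamma(n/\epsilon))$, then the dense problem can be solved in time $O(k^2(k\tau)^\gamma)$ for some $\delta=2^{-\Theta(k)}$. If the same bound holds for all graphs of bounded degree, then it can be solved in time $O(k^2(\tau\log k)^\gamma)$ for some $\delta=k^{-\Theta(1)}$.
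\end{proposition}

\begin{proof}
Let $\beta>0$ be a small constant and let $\delta=\beta^{2k}$. Place variables $p_{ij}$ and $q_{ij}$ at each point of a $k$-by-$k$ grid, subject to
\[
p_{ii}=y_i+\beta q_{ii},\qquad p_{ij}=\beta p_{i'j}\ \ (i\ne j),\qquad
q_{ij}=\delta C_{ij}\beta^{-2|i-j|-1}p_{ij}+\beta\sum_{j'}q_{ij'}.
\]
Here $i'$ is the neighbor of $i$ closer to $j$, and $j'$ ranges over the neighbors of $j$ farther from $i$. Then $x_i=p_{ii}$ solves the dense system. Write the equations as $(\Id-M)z=y'$. The entries of $M$ have size at most $\beta$ and join equal or adjacent grid points.

The matrix $A=(\Id-M)^T(\Id-M)$ of the normal equations has diagonal at least $1$ and off-diagonal entries $O(\beta)$. Its graph has bounded degree and can be drawn with $O(1)$ crossings per edge.

For any vector $v$, the matrix $A$ is a Schur complement of
\[
\begin{pmatrix}A+vv^T&v\\v^T&1\end{pmatrix}.
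\]
Taking $v$ supported on an edge $ac$, with $|v_a|=|v_c|$ and $v_av_c=-A_{ac}$, subdivides that edge. Subdivide until each edge has at most one crossing and crossing edges share no endpoint. For crossing edges $ac$ and $a'c'$, define $v$ in the same way on both at once. This replaces them by a four-spoked wheel, which can be drawn without crossings.

The resulting matrix is planar, has bounded degree and $O(k^2)$ vertices, and tends to the identity as $\beta\to0$, uniformly in $k$. For small $\beta$ it is therefore PSDDD with constant condition number. Solving it with $\epsilon=\Theta(\delta^\tau)$ proves the first claim.

For the second, replace each row and column of the grid by a binary tree of depth $\lceil\log_2k\rceil$, and skip the removal of crossings. Then $\delta=\beta^{\Theta(\log k)}$ suffices.
\end{proof}

Take $\tau=k^{\omega-2}$. Any planar exponent below our $(\omega-2)/(\omega-1)$, and any exponent below $1$ for arbitrary graphs, would solve the corresponding dense problem in time $k^{\omega-\Omega(1)}$. This is a reduction, not an unconditional lower bound.

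\end{document}
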